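\documentclass[12pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\NS}{\textsf{NS}}
\newcommand{\DK}{\textsf{DKQ}}
\newcommand{\DL}{\textsf{DLQ}}
\newcommand{\TL}{\textsf{TLQ}}
\newcommand{\ack}{\mathbf{t}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\M}{\mathfrak{M}}

\title{Naive Set Theory is Non-Trivial in the Dialectical Logics \textsf{DLQ} and \textsf{TLQ}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that naive set theory, with generalized comprehension and extensionality, is non-trivial in $\DL$ and $\TL$, the relevant logics behind Weber's development of the ordinals and cardinals. These logics contain the counterexample axiom, which Brady's non-triviality theorem does not cover. I also separate the two theories. In $\TL$, every set is provably distinct from itself. In $\DL$, a bounded sentence about the hereditarily finite sets is provable if and only if it is true.
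\end{abstract}

\section{Introduction}

The language $\mathcal{L}$ of naive set theory has a binary relation symbol $\in$, the operators $\neg$, $\wedge$, $\rightarrow$, $\forall$, an absurdity constant $\bot$ and the Ackermann constant $\ack$. Its terms are the variables and the \textit{abstracts} $\{x : \phi\}_y$, where $\phi$ is any $\mathcal{L}$-formula and $x$, $y$ are distinct variables, both bound in the abstract. The variable $y$ lets a set figure in its own definition, and is dropped when it is not free in $\phi$. For $b = \{x : \phi\}_y$, let $b[a]$ be the result of simultaneously putting $a$ for $x$ and $b$ for $y$ in $\phi$. Expressions which differ only in their bound variables count as the same. We define $\vee$ and $\exists$ by De Morgan duality, $\leftrightarrow$ as usual, and $a = b$ as $\forall z(z \in a \leftrightarrow z \in b)$. Naive set theory ($\NS$) consists of one axiom schema and one rule:
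\begin{align*}
\text{Abs. } & a \in b \leftrightarrow b[a], \text{ for every term } a \text{ and abstract } b \\
\text{Sub. } & \text{from } a = b \text{ infer } \phi(a) \rightarrow \phi(b).
\end{align*}
Abs yields generalized comprehension, $\exists y \forall x(x \in y \leftrightarrow \phi)$ with $y$ allowed free in $\phi$, and Sub says that sets are extensional.\footnote{One can instead make $=$ primitive and add the axiom $x = y \leftrightarrow \forall z(z \in x \leftrightarrow z \in y)$. Replacing $=$ everywhere by its definition turns proofs in that system into proofs in ours.} Given excluded middle, the Russell set makes $\NS$ inconsistent. What can still be hoped for is that $\NS$ is \textit{non-trivial}, i.e.\ that it fails to prove some sentence.

Routley (1977) proposed to found mathematics on $\NS$, using a logic of the kind introduced by Routley and Meyer (1976). The central positive result is due to Brady (1989), who proved that $\NS$ is non-trivial in the logic $\DK$ (see also Brady (2006)). But when Weber (2010, 2012) came to derive a theory of ordinals and cardinals from $\NS$, he needed to be able to refute a conditional by producing a counterexample to it. This is how one shows, for instance, that sets with different members are different. In axiom form, the principle is
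$$
\text{Cx. } (\phi \rightarrow \psi) \rightarrow \neg \phi \vee \psi.
$$
Adding Cx to $\DK$ gives $\DL$, and adding suffixing and prefixing to $\DL$ gives $\TL$. Brady's theorem does not cover these logics and, as far as I know, it has remained open whether $\NS$ is non-trivial in either (for discussion, see Weber (2013) and Incurvati (2020, ch.\ 4)). {\O}gaard (2016) found triviality proofs for nearby logics which have a fusion connective.

I settle this question by building a model of $\NS$ in $\TL$ (Theorem \ref{nontrivial}). I then show that the choice between $\DL$ and $\TL$ matters a good deal. In $\TL$, $\NS$ proves $\forall x \forall y \, x \neq y$ (Theorem \ref{distinct}). In $\DL$, it proves exactly the true bounded sentences about hereditarily finite sets (Theorem \ref{recapture}). Lastly, I show that each of the familiar further axioms for $\rightarrow$ trivializes $\NS$ when added to $\TL$. The later system of Weber (2021), which has a second conditional, is not treated here.

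The method comes from Middleton (2020), who recasts the construction of Brady (1983), as presented by Field, Lederman and {\O}gaard (2017), in terms of a transitive chain of irreflexive worlds. Since no world sees itself, the conditionals at a world can be held fixed while the paradoxical predicate is interpreted there. The chain eventually stabilizes, and a loop can then be added at the root to secure modus ponens. The obstacle for us is that Cx is itself a weak form of reflexivity, and has to hold all along the chain. It already fails at the first world, where every conditional is true. My solution is to start instead from a world where every conditional is \textit{false}, like the non-normal worlds of Kripke (1965), and to arrange that this world agrees with each later world on every sentence which is classical at the later world. Each world then sees a proxy for itself. This is enough for Cx, and it introduces no circularity.

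\section{The dialectical hierarchy}

Presentations of our three logics differ over whether Cx is an axiom or a rule, whether $\bot$ and $\ack$ are present, and whether proof by cases is allowed. I take the stronger option each time, so the non-triviality theorem applies to all of these variants.

\subsection{$\DK$}

The axioms of $\DK$ are as follows, where $x$ is not free in $\phi$ in A7 and A10:
\begin{align*}
\text{A1. } & \phi \rightarrow \phi \\
\text{A2. } & \phi \wedge \psi \rightarrow \phi, \quad \phi \wedge \psi \rightarrow \psi \\
\text{A3. } & \phi \wedge (\psi \vee \chi) \rightarrow (\phi \wedge \psi) \vee (\phi \wedge \chi) \\
\text{A4. } & \neg \neg \phi \rightarrow \phi \\
\text{A5. } & \bot \rightarrow \phi \\
\text{A6. } & \forall x \phi \rightarrow \phi(a) \\
\text{A7. } & \forall x(\phi \vee \psi) \rightarrow \phi \vee \forall x \psi \\
\text{A8. } & (\phi \rightarrow \psi) \wedge (\psi \rightarrow \chi) \rightarrow (\phi \rightarrow \chi) \\
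\text{A9. } & (\phi \rightarrow \psi) \wedge (\phi \rightarrow \chi) \rightarrow (\phi \rightarrow \psi \wedge \chi) \\
\text{A10. } & \forall x(\phi \rightarrow \psi) \rightarrow (\phi \rightarrow \forall x \psi) \\
\text{A11. } & (\phi \rightarrow \neg \psi) \rightarrow (\psi \rightarrow \neg \phi) \\
\text{A12. } & \phi \vee \neg \phi \\
\text{A13. } & \ack.
\end{align*}
The rules are
$$
\frac{\phi \qquad \phi \rightarrow \psi}{\psi} \ (\text{MP})
\qquad
\frac{\phi \qquad \psi}{\phi \wedge \psi} \ (\wedge\text{-Int})
\qquad
\frac{\phi}{\ack \rightarrow \phi} \ (\ack\text{-Int})
$$
$$
\frac{\phi' \rightarrow \phi \qquad \psi \rightarrow \psi'}{(\phi \rightarrow \psi) \rightarrow (\phi' \rightarrow \psi')} \ (\text{Affixing})
$$
together with the natural deduction rules $\forall$-Int, $\vee$-Elim and $\exists$-Elim, under the usual eigenvariable conditions. Every rule, including Sub, may be applied under open assumptions. The duals of A2, A6, A9 and A10 for $\vee$ and $\exists$ follow by contraposition.

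\subsection{$\DL$}

$\DL$ is $\DK$ plus Cx. We could equally well add the reductio axiom
$$
(\phi \rightarrow \neg \phi) \rightarrow \neg \phi.
$$
Reductio follows from Cx by taking $\psi = \neg \phi$. Conversely, for $\theta = \phi \wedge \neg \psi$, Affixing gives $(\phi \rightarrow \psi) \rightarrow (\theta \rightarrow \neg \theta)$, and reductio for $\theta$ then gives Cx. By contraposing Cx we get the counterexample rule: from $\phi$ and $\neg \psi$ infer $\neg(\phi \rightarrow \psi)$.

\subsection{$\TL$}

$\TL$ is $\DL$ plus
\begin{align*}
\text{Suffixing. } & (\phi \rightarrow \psi) \rightarrow ((\psi \rightarrow \chi) \rightarrow (\phi \rightarrow \chi)) \\
\text{Prefixing. } & (\phi \rightarrow \psi) \rightarrow ((\chi \rightarrow \phi) \rightarrow (\chi \rightarrow \psi)).
\end{align*}
For each of these logics $\textsf{L}$, $\NS \vdash_{\textsf{L}} \phi$ means that $\phi$ has a proof without open assumptions in $\textsf{L}$ extended by Abs and Sub.

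\section{Three-valued worlds}

This section explains how to interpret $\in$ at a single world once the values of the conditionals are given. The technique is that of Gilmore (1974) and Kripke (1975), and the Substitution lemma goes back to Brady (1971). Proofs are included to keep the paper self-contained.

The quantifiers range over the set $D$ of closed terms, all of which are abstracts. The truth values are $0$ (just false), $\half$ (both true and false) and $1$ (just true). We call $0$ and $1$ \textit{classical}. Besides the numerical order, the values carry the information order: $r \sqsubseteq s$ iff $r = \half$ or $r = s$. We extend $\sqsubseteq$ pointwise to functions.

A \textit{valuation} assigns a value to each sentence. A \textit{base} assigns a value to $\ack$ and to each sentence of the form $\phi \rightarrow \psi$. Given a base $c$ and a valuation $v$, define the valuation $J_c(v)$ by
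\begin{align*}
J_c(v)(\bot) &= 0 \\
J_c(v)(\theta) &= c(\theta) \quad \text{if } \theta \text{ is } \ack \text{ or a conditional} \\
J_c(v)(a \in b) &= v(b[a]) \\
J_c(v)(\neg \phi) &= 1 - v(\phi) \\
J_c(v)(\phi \wedge \psi) &= \min\{v(\phi), v(\psi)\} \\
J_c(v)(\forall x \phi) &= \min\{v(\phi(d)) : d \in D\}.
\end{align*}
$J_c(v)$ is $\sqsubseteq$-monotone in both $c$ and $v$. Let $v_c^0$ be constantly $\half$, let $v_c^{\xi + 1} = J_c(v_c^\xi)$ and take $\sqsubseteq$-joins at limits. This sequence is $\sqsubseteq$-increasing, so it reaches a fixed point $v_c$ of $J_c$. We call $v_c$ the \textit{world} with base $c$. At any world, $\vee$ and $\exists$ are evaluated by taking maxima.

\begin{lemma}[Monotonicity] If $c \sqsubseteq c'$ then $v_c \sqsubseteq v_{c'}$.
\end{lemma}
\begin{proof} We have $v_c^\xi \sqsubseteq v_{c'}$ by induction on $\xi$. The successor step is $J_c(v_c^\xi) \sqsubseteq J_{c'}(v_{c'}) = v_{c'}$.
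\end{proof}

\noindent Below, $\chi(z)$ ranges over formulas with at most $z$ free.

\begin{lemma}[Substitution] Let $a, b \in D$. Suppose (i) $v_c(d \in a) = v_c(d \in b)$ for all $d \in D$ and (ii) $c(\chi(a)) = c(\chi(b))$ whenever $\chi(z)$ is a conditional. Then $v_c(\chi(a)) = v_c(\chi(b))$ for every $\chi(z)$.
\end{lemma}
\begin{proof} By symmetry, it is enough to prove that $v_c^\xi(\chi(a)) \sqsubseteq v_c(\chi(b))$ for all $\xi$ and all $\chi(z)$. We use induction on $\xi$. Zero and limit stages are immediate. At stage $\xi + 1$, the claim is trivial if $\chi$ is $\bot$ or $\ack$, and follows from (ii) if $\chi$ is a conditional. If $\chi$ is a negation, conjunction or universal formula, we apply the induction hypothesis to its immediate subformulas or instances. This leaves $\chi = s(z) \in u(z)$, where $u$ is either an abstract or $z$ itself.

\underline{Case 1} $u$ is an abstract. Let $\chi'(z) = u(z)[s(z)]$. Then
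$$
v_c^{\xi + 1}(\chi(a)) = v_c^\xi(\chi'(a)) \sqsubseteq v_c(\chi'(b)) = v_c(\chi(b)).
$$

\underline{Case 2} $u$ is $z$. Apply the induction hypothesis to the formula $a[s(z)]$, and then use (i):
\begin{align*}
v_c^{\xi + 1}(s(a) \in a) = v_c^\xi(a[s(a)]) &\sqsubseteq v_c(a[s(b)]) \\
&= v_c(s(b) \in a) = v_c(s(b) \in b). \qedhere
\end{align*}
\end{proof}

\section{Models for $\NS$}

We build a model $\M_n$ for each $n \in \omega$. The non-triviality theorem needs only $\M_0$. The other models are used in \S6.2.

\subsection{The construction}

Fix $n$. Call the ordinals $0, 2, 4, \ldots, 2n$ \textit{proxies}, and call all other ordinals \textit{ordinary}. Let $p(\alpha)$ be the greatest proxy $\leq \alpha$. We define a base $c_\alpha$, and with it a world $v_\alpha = v_{c_\alpha}$, by recursion on $\alpha$. Think of $v_\alpha$ as seeing just the worlds $v_\beta$ with $\beta < \alpha$. The conditional sentences which survive in all of those worlds form the set
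$$
S_\alpha = \{\phi \rightarrow \psi : v_\beta(\phi) \leq v_\beta(\psi) \text{ for all } \beta < \alpha\}.
$$
Note that $S_\beta \subseteq S_\alpha$ when $\alpha \leq \beta$. Let $T_0 = \emptyset$ and, for a proxy $p > 0$, let
$$
T_p = \{\phi \rightarrow \psi \in S_p : v_{p - 1}(\neg \phi \vee \psi) = 1\}.
$$
Now set
$$
c_\alpha(\theta) =
\begin{cases}
1 & \text{if } \theta \in T_{p(\alpha)} \\
\half & \text{if } \alpha \text{ is ordinary and } \theta \in (S_\alpha \cup \{\ack\}) \setminus T_{p(\alpha)} \\
0 & \text{otherwise.}
\end{cases}
$$
Whether $\phi \rightarrow \psi$ belongs to $S_\alpha$ or to $T_{p(\alpha)}$ depends only on the values of $\phi$ and $\psi$ before $\alpha$, so the recursion is legitimate.

For $n = 0$ the definition is very simple. Every conditional has value $0$ at $v_0$. At any later world, a conditional has value $\half$ if it has survived so far and value $0$ if it has not.

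\begin{lemma}[Persistence] For every $\beta$: (i) $T_p \subseteq T_{p(\beta)} \subseteq S_\beta$ for all proxies $p \leq \beta$ and (ii) $v_\alpha \sqsubseteq v_\beta$ for all ordinary $\alpha \leq \beta$.
\end{lemma}
\begin{proof} We prove both claims together by induction on $\beta$.

(i) Let $p \leq \beta$ be a proxy and let $\phi \rightarrow \psi \in T_p$. Then $p > 0$ and $p - 1$ is ordinary. By the induction hypothesis, whenever $p - 1 \leq \gamma < \beta$ we have $v_\gamma(\neg \phi \vee \psi) = 1$, and hence $v_\gamma(\phi) \leq v_\gamma(\psi)$. Since $\phi \rightarrow \psi \in S_p$, it follows that $\phi \rightarrow \psi \in S_\beta \subseteq S_{p(\beta)}$. Taking $\gamma = p(\beta) - 1$ shows that $\phi \rightarrow \psi \in T_{p(\beta)}$. Thus $T_p \subseteq T_{p(\beta)} \cap S_\beta$ for every proxy $p \leq \beta$, including $p(\beta)$.

(ii) Let $\alpha \leq \beta$ be ordinary. If $c_\alpha(\theta) = 1$ then $\theta \in T_{p(\alpha)} \subseteq T_{p(\beta)}$, so $c_\beta(\theta) = 1$. If $c_\alpha(\theta) = 0$ then $\theta$ is a conditional outside $S_\alpha$. In that case $\theta$ is outside $S_\beta$ and, by (i), outside $T_{p(\beta)}$, so $c_\beta(\theta) = 0$. Hence $c_\alpha \sqsubseteq c_\beta$, and Monotonicity applies.
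\end{proof}

\noindent Persistence carries classical values forward along the chain. The next lemma carries them \textit{back}, to a world that is already visible.

\begin{lemma}[Proxy] If $\alpha$ is ordinary then $p(\alpha) < \alpha$ and $v_\alpha \sqsubseteq v_{p(\alpha)}$.
\end{lemma}
\begin{proof} The first claim holds because $\alpha$ is not a proxy. The bases $c_\alpha$ and $c_{p(\alpha)}$ give value $1$ to the same sentences, and $c_{p(\alpha)}$ gives value $0$ to all the rest. So $c_\alpha \sqsubseteq c_{p(\alpha)}$, and Monotonicity applies.
\end{proof}

\begin{lemma}[Counterexample] $v_\alpha(\phi \rightarrow \psi) \leq v_\alpha(\neg \phi \vee \psi)$ for every $\alpha$.
\end{lemma}
\begin{proof} We may assume that $v_\alpha(\phi \rightarrow \psi) \neq 0$. Let $p = p(\alpha)$.

\underline{Case 1} $v_\alpha(\phi \rightarrow \psi) = 1$. Then $\phi \rightarrow \psi \in T_p$, so $p > 0$ and $v_{p - 1}(\neg \phi \vee \psi) = 1$. By Persistence, $v_\alpha(\neg \phi \vee \psi) = 1$.

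\underline{Case 2} $v_\alpha(\phi \rightarrow \psi) = \half$. Then $\alpha$ is ordinary and $\phi \rightarrow \psi \in S_\alpha$. If $v_\alpha(\neg \phi \vee \psi)$ were $0$, we would have $v_\alpha(\phi) = 1$ and $v_\alpha(\psi) = 0$. Proxy would then give $v_p(\phi) = 1$ and $v_p(\psi) = 0$ with $p < \alpha$, contradicting $\phi \rightarrow \psi \in S_\alpha$.
\end{proof}

\begin{lemma}[Extensionality] Let $a, b \in D$. If $v_\beta(d \in a) = v_\beta(d \in b)$ for all $d \in D$ and all $\beta \leq \alpha$, then $v_\alpha(\chi(a)) = v_\alpha(\chi(b))$ for every $\chi(z)$.
\end{lemma}
\begin{proof} We use induction on $\alpha$. The value that $c_\alpha$ gives to a conditional is determined by the earlier values of its antecedent and consequent. So the induction hypothesis supplies condition (ii) of Substitution. Condition (i) holds by assumption.
\end{proof}

\subsection{The root}

The $S_\alpha$ form a decreasing sequence of subsets of a fixed set. So there is an infinite ordinal $\Theta$ such that $S_\alpha = S_\Theta$ for all $\alpha \geq \Theta$. Every such $\alpha$ is ordinary and has $p(\alpha) = 2n$, so $v_\alpha = v_\Theta$. Let $\M_n = \langle v_\alpha : \alpha \leq \Theta \rangle$, and call $v_\Theta$ its \textit{root}. A sentence $\phi$ is \textit{true} in $\M_n$, written $\M_n \models \phi$, iff $v_\Theta(\phi) \geq \half$. Write $\phi \preceq \psi$ iff $v_\alpha(\phi) \leq v_\alpha(\psi)$ for every $\alpha$, including $\alpha = \Theta$. The root behaves as though it saw itself:

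\begin{lemma}[Loop] $\M_n \models \phi \rightarrow \psi$ iff $\phi \preceq \psi$.
\end{lemma}
\begin{proof} By Persistence, $T_{2n} \subseteq S_\Theta$. So a conditional is true iff it belongs to $S_\Theta$. By the choice of $\Theta$, $S_\Theta$ is the intersection of all the $S_\alpha$.
\end{proof}

\section{Soundness and non-triviality}

Call a set $E$ of conditional sentences \textit{closed} iff it satisfies the following conditions:
\begin{enumerate}[(E1)]
\item if $\phi \rightarrow \psi \in E$ and $\psi \rightarrow \chi \in E$ then $\phi \rightarrow \chi \in E$,
\item if $\phi \rightarrow \psi \in E$ and $\phi \rightarrow \chi \in E$ then $\phi \rightarrow \psi \wedge \chi \in E$,
\item if $\phi \rightarrow \psi(d) \in E$ for all $d \in D$ then $\phi \rightarrow \forall x \psi \in E$,
\item if $\phi \rightarrow \neg \psi \in E$ then $\psi \rightarrow \neg \phi \in E$,
\item if $\phi' \preceq \phi$, $\psi \preceq \psi'$ and $\phi \rightarrow \psi \in E$ then $\phi' \rightarrow \psi' \in E$.
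\end{enumerate}

\begin{lemma}[Closure] For every $\alpha$ and every $r \in \{\half, 1\}$, the set of conditionals $\theta$ such that $v_\alpha(\theta) \geq r$ is closed.
\end{lemma}
\begin{proof} Since $T_{p(\alpha)} \subseteq S_\alpha$, the set in question is either $S_\alpha$ or $T_{p(\alpha)}$. For each $\beta$, let
\begin{align*}
X_\beta &= \{\phi \rightarrow \psi : v_\beta(\phi) \leq v_\beta(\psi)\} \\
Y_\beta &= \{\phi \rightarrow \psi : v_\beta(\phi) = 0 \text{ or } v_\beta(\psi) = 1\}.
\end{align*}
$X_\beta$ is closed because $\leq$ is transitive, $\wedge$ and $\forall$ are minima, and $\neg$ is an order-reversing involution.

$Y_\beta$ is closed as well. E1--E3 are immediate when $v_\beta(\phi) = 0$. When $v_\beta(\phi) \neq 0$, the hypotheses of E1 give $v_\beta(\psi) = 1$ and then $v_\beta(\chi) = 1$, while those of E2 and E3 give value $1$ to each conjunct or instance. Both sides of E4 say that $v_\beta(\phi) = 0$ or $v_\beta(\psi) = 0$. E5 holds because $v_\beta(\phi') \leq v_\beta(\phi)$ and $v_\beta(\psi) \leq v_\beta(\psi')$.

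Intersections of closed sets are closed. So $S_\alpha = \bigcap_{\beta < \alpha} X_\beta$ is closed, and so is $T_p = S_p \cap Y_{p - 1}$ for each proxy $p > 0$. Finally, $T_0 = \emptyset$ is closed, since $D \neq \emptyset$.
\end{proof}

\begin{theorem}[Soundness] Let $\phi$ be a sentence. (1) If $\NS \vdash_{\DL} \phi$ then $\M_n \models \phi$ for every $n$. (2) If $\NS \vdash_{\TL} \phi$ then $\M_0 \models \phi$.
\end{theorem}
\begin{proof} We show by induction on proofs that any substitution of closed terms for variables which makes the open assumptions true makes the conclusion true. At the root, a conjunction or universal sentence is true iff all of its conjuncts or instances are true, and a disjunction or existential sentence is true iff one of its disjuncts or instances is true. This disposes of $\wedge$-Int, $\forall$-Int, $\vee$-Elim and $\exists$-Elim. For the axioms and the remaining rules, we need only consider closed instances. By Loop, to verify a conditional we compare its antecedent and consequent at an arbitrary $v_\alpha$.

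\underline{A1--A7, Abs} The required inequalities follow directly from the fixed point equations for $v_\alpha$ and the fact that the values form a finite chain.

\underline{A8--A11} Suppose the antecedent has value $r \neq 0$ at $v_\alpha$. Then the consequent has value at least $r$, by Closure and E1--E4 respectively.

\underline{A12, A13} We have $\max\{r, 1 - r\} \geq \half$ for every value $r$, and $v_\Theta(\ack) = \half$.

\underline{Cx} This is Counterexample.

\underline{MP} If $\phi$ and $\phi \rightarrow \psi$ are true then, by Loop, $\half \leq v_\Theta(\phi) \leq v_\Theta(\psi)$.

\underline{Affixing} If the premises are true then $\phi' \preceq \phi$ and $\psi \preceq \psi'$. By Closure and E5, $v_\alpha(\phi \rightarrow \psi) \leq v_\alpha(\phi' \rightarrow \psi')$ for every $\alpha$.

\underline{$\ack$-Int} Suppose $\phi$ is true. If $\alpha$ is a proxy then $v_\alpha(\ack) = 0$. If $\alpha$ is ordinary then $v_\alpha \sqsubseteq v_\Theta$, by Persistence and the choice of $\Theta$. Since $v_\Theta(\phi) \neq 0$, we get $v_\alpha(\phi) \geq \half = v_\alpha(\ack)$. So $\ack \preceq \phi$.

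\underline{Sub} Suppose $a = b$ is true. By Loop, $v_\alpha(d \in a) = v_\alpha(d \in b)$ for all $d$ and $\alpha$. By Extensionality, $\phi(a) \preceq \phi(b)$.

This proves (1). For (2), let $n = 0$, so that no conditional ever has value $1$.

\underline{Suffixing, Prefixing} Suppose $v_\alpha(\phi \rightarrow \psi) \neq 0$. Then $\alpha > 0$, the value is $\half$, and $\phi \rightarrow \psi \in S_\alpha$. It is enough to show that the consequent of each axiom belongs to $S_\alpha$, i.e.\ that for all $\beta < \alpha$:
$$
v_\beta(\psi \rightarrow \chi) \leq v_\beta(\phi \rightarrow \chi)
\qquad \text{and} \qquad
v_\beta(\chi \rightarrow \phi) \leq v_\beta(\chi \rightarrow \psi).
$$
If $\beta = 0$ then all four values are $0$. If $\beta > 0$ then $v_\beta$ gives $\half$ to the members of $S_\beta$ and $0$ to all other conditionals. Since $\phi \rightarrow \psi \in S_\alpha \subseteq S_\beta$, both inequalities follow from E1 for $S_\beta$.
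\end{proof}

\begin{theorem}[Non-Triviality] \label{nontrivial} $\NS$ is non-trivial in $\TL$, and hence in $\DL$. In particular, it proves neither $\bot$ nor $\forall x \forall y \, x \in y$.
\end{theorem}
\begin{proof} At the root of $\M_0$, $\bot$ has value $0$. So does $d \in \{x : \bot\}$ for any $d$, and therefore so does $\forall x \forall y \, x \in y$. Now apply Soundness.
\end{proof}

\noindent Since every element of the domain is a closed term, $\NS$ stays non-trivial if we add the infinitary rule which infers $\forall x \phi$ from all of its closed instances.

\section{Comparison of $\TL$ to $\DL$}

No conditional is just true in $\M_0$. So every identity is false there, even if it is also true. One might suspect that this is an artifact of the construction. It turns out to be unavoidable in $\TL$ and avoidable in $\DL$.

\subsection{Identity in $\TL$}

In this subsection and in \S7, $\phi \Rightarrow \psi$ means that $\phi \rightarrow \psi$ is provable in the theory under discussion. This relation is transitive, by A8. The following argument is a relative of the Knower paradox (Kaplan and Montague (1960)), with $\tau \rightarrow (\cdot)$ in the role of the knowledge operator.

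\begin{lemma}[Refutation] If $\NS \vdash_{\TL} \tau \rightarrow (\tau \rightarrow \tau)$ then $\NS \vdash_{\TL} \neg \tau$.
\end{lemma}
\begin{proof} Take $x$ not free in $\tau$ and let $d = \{x : (\tau \rightarrow x \in x) \rightarrow \neg \tau\}$. Write $\delta$ for $d \in d$ and $\kappa$ for $\tau \rightarrow \delta$. By Abs, $\delta \leftrightarrow (\kappa \rightarrow \neg \tau)$ is provable.

Prefixing gives $\kappa \Rightarrow ((\tau \rightarrow \tau) \rightarrow \kappa)$. Since $\tau \Rightarrow (\tau \rightarrow \tau)$, Affixing then gives $\kappa \Rightarrow (\tau \rightarrow \kappa)$. So, by A8 and reductio,
$$
\kappa \wedge \delta \ \Rightarrow \ (\tau \rightarrow \kappa) \wedge (\kappa \rightarrow \neg \tau) \ \Rightarrow \ (\tau \rightarrow \neg \tau) \ \Rightarrow \ \neg \tau.
$$
By Cx, $\kappa \Rightarrow \neg \tau \vee \delta$. So, by A3,
\begin{equation}
\kappa \ \Rightarrow \ (\kappa \wedge \neg \tau) \vee (\kappa \wedge \delta) \ \Rightarrow \ \neg \tau. \tag{$*$}
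\end{equation}
Using in turn the hypothesis, contraposition, Affixing with $(*)$, and Abs, we obtain
$$
\tau \ \Rightarrow \ (\tau \rightarrow \tau) \ \Rightarrow \ (\neg \tau \rightarrow \neg \tau) \ \Rightarrow \ (\kappa \rightarrow \neg \tau) \ \Rightarrow \ \delta.
$$
Thus $\kappa$ is provable. By $(*)$, so is $\neg \tau$.
\end{proof}

\begin{theorem}[Universal Distinctness] \label{distinct} $\NS \vdash_{\TL} \neg(\phi \leftrightarrow \psi)$ for all $\phi$ and $\psi$. Hence $\NS \vdash_{\TL} \forall x \forall y \, x \neq y$.
\end{theorem}
\begin{proof} Let $\tau = \phi \rightarrow \phi$. Then $\tau \rightarrow (\tau \rightarrow \tau)$ is an instance of Suffixing, so Refutation gives $\neg(\phi \rightarrow \phi)$. By A8, $(\phi \leftrightarrow \psi) \Rightarrow (\phi \rightarrow \phi)$. Contraposing gives the first claim. For the second, contrapose $x = y \Rightarrow (z \in x \leftrightarrow z \in y)$ and generalize.
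\end{proof}

\noindent This derivation makes no use of $\bot$, $\ack$, Sub, $\vee$-Elim, $\exists$-Elim or self-referential abstracts. So in any version of $\TL$ with the axiom Cx, a theorem saying that two sets are distinct (two cardinals, for example) tells us nothing special about those sets.

\subsection{Identity in $\DL$}

Give each hereditarily finite set $h$ a name $\dot{h} \in D$ by recursion on rank:
$$
\dot{h} = \{x : \textstyle\bigvee_{g \in h} x = \dot{g}\},
$$
where the empty disjunction is $\bot$. The \textit{bounded} formulas are built from $s \in u$ and $s = u$ by means of $\neg$, $\wedge$ and quantifications $\forall x(x \notin u \vee \phi)$, where $s$ and $u$ are variables or names and the bound $u$ is not $x$. Each bounded sentence is either true or false in the classical structure $\mathbb{HF}$ of hereditarily finite sets. In inductions on bounded formulas, $s \in u$ and $s = u$ count as atomic.

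\begin{lemma}[Classicality] Let $h$ have rank $r < n$. Then in $\M_n$, for every $d \in D$, the values $v_{2r + 1}(d \in \dot{h})$ and $v_{2r + 3}(d = \dot{h})$ are classical. Hence so are $v_\Theta(d \in \dot{h})$ and $v_\Theta(d = \dot{h})$.
\end{lemma}
\begin{proof} Odd numbers are ordinary, so the last claim follows from the others by Persistence. We prove the others by induction on $r$.

\underline{$\in$} Each $g \in h$ has rank below $r$. By the induction hypothesis and Persistence, $v_{2r + 1}(d = \dot{g})$ is classical. The value $v_{2r + 1}(d \in \dot{h})$ is the maximum of these values, or $0$ if $h$ is empty.

\underline{$=$} Let $p = 2r + 2$, which is a proxy since $r < n$. Consider the conditionals $e \in d \rightarrow e \in \dot{h}$ and $e \in \dot{h} \rightarrow e \in d$, for $e \in D$. If one of them is outside $S_{p + 1}$, then it has value $0$ at $v_{p + 1}$, and so does $d = \dot{h}$. Otherwise they all belong to $S_p$. In that case $v_{p - 1}(e \in d) = v_{p - 1}(e \in \dot{h})$ for every $e$, and we have just seen that this value is classical. So all of the conditionals belong to $T_p$, and $v_{p + 1}(d = \dot{h}) = 1$.
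\end{proof}

\begin{lemma}[Correctness] Let $\phi$ be a bounded sentence whose names all denote sets of rank $< n$. Then in $\M_n$: $v_\Theta(\phi) = 1$ if $\mathbb{HF} \models \phi$, and $v_\Theta(\phi) = 0$ otherwise.
\end{lemma}
\begin{proof} We first show that $\M_n \models \dot{g} = \dot{h}$ iff $g = h$. Right to left is clear. For left to right, use induction on the greater of the two ranks. Suppose $\dot{g} = \dot{h}$ is true and $e \in g$. Then $\dot{e} \in \dot{g}$ is true, so $\dot{e} \in \dot{h}$ is true, so $\dot{e} = \dot{f}$ is true for some $f \in h$. By the induction hypothesis, $e = f$. Thus $g \subseteq h$, and likewise $h \subseteq g$. It follows that $\M_n \models \dot{g} \in \dot{h}$ iff $g \in h$.

We now use induction on $\phi$. The atomic cases follow from the previous paragraph and Classicality, and the steps for $\neg$ and $\wedge$ are immediate. Let $\phi = \forall x(x \notin \dot{h} \vee \psi(x))$. By Classicality, $v_\Theta(\phi)$ is the minimum of $v_\Theta(\psi(d))$ over those $d$ for which $d \in \dot{h}$ is true, the empty minimum being $1$. These $d$ include $\dot{g}$ for every $g \in h$. Conversely, for each such $d$ there is $g \in h$ such that $d = \dot{g}$ is true, and then $v_\Theta(\psi(d)) = v_\Theta(\psi(\dot{g}))$ by Loop and Extensionality. So $v_\Theta(\phi) = \min\{v_\Theta(\psi(\dot{g})) : g \in h\}$, and the induction hypothesis applies.
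\end{proof}

\begin{theorem}[Finite Recapture] \label{recapture} For every bounded sentence $\phi$: $\NS \vdash_{\DL} \phi$ iff $\mathbb{HF} \models \phi$.
\end{theorem}
\begin{proof} $\implies$ Choose $n$ above the ranks of the sets named in $\phi$, and apply Soundness and Correctness.

$\impliedby$ We show by induction on $\phi$ that $\phi$ is provable if it holds in $\mathbb{HF}$, and that $\neg \phi$ is provable if it does not.

\underline{Base Cases} A1 gives $\dot{h} = \dot{h}$, and Abs then gives $\dot{g} \in \dot{h}$ for $g \in h$. We refute the false sentences $\dot{g} \in \dot{h}$ and $\dot{g} = \dot{h}$ by induction on the sum of the ranks of $g$ and $h$. If $g \notin h$ then $\dot{g} \neq \dot{f}$ is provable for each $f \in h$, so $\dot{g} \notin \dot{h}$ is provable by Abs. (If $h$ is empty we use $\neg \bot$, which follows from A5, A11 and A13.) If $g \neq h$, take $e$ in just one of them, say $e \in g \setminus h$. Then $\dot{e} \in \dot{g}$ and $\dot{e} \notin \dot{h}$ are provable. The counterexample rule gives $\neg(\dot{e} \in \dot{g} \rightarrow \dot{e} \in \dot{h})$, and hence $\dot{g} \neq \dot{h}$.

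\underline{Induction Steps} The steps for $\neg$ and $\wedge$ are routine. Let $\phi = \forall x(x \notin \dot{h} \vee \psi(x))$. If $\phi$ fails in $\mathbb{HF}$ then, for some $g$, both $\dot{g} \in \dot{h}$ and $\neg \psi(\dot{g})$ are provable, and contraposing A6 gives $\neg \phi$. If $\phi$ holds in $\mathbb{HF}$ then $\psi(\dot{g})$ is provable for every $g \in h$. So $\psi(x)$ is derivable from the assumption $x \in \dot{h}$, by Abs, $\vee$-Elim and Sub (or by Abs and A5, if $h$ is empty). Now A12, $\vee$-Elim and $\forall$-Int give $\phi$.
\end{proof}

\begin{corollary} For every hereditarily finite set $h$, and so for every natural number, $\dot{h} \neq \dot{h}$ is provable from $\NS$ in $\TL$ but not in $\DL$.
\end{corollary}

\section{Adding further axioms}

$\M_0$ validates more than we have asked of it. In particular, Sub can be strengthened from a rule to an axiom.

\begin{proposition} $\NS$ remains non-trivial in $\TL$ when all of the following schemas are added:
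$$
a = b \rightarrow (\phi(a) \rightarrow \phi(b))
\qquad
(\phi \rightarrow \psi) \rightarrow (\phi \wedge \chi \rightarrow \psi \wedge \chi)
\qquad
\neg(\phi \rightarrow \psi).
$$
\end{proposition}
\begin{proof} We check the closed instances in $\M_0$. The third schema is true because no conditional has value $1$. For the first two, suppose the antecedent has non-zero value at $v_\alpha$. Then $\alpha > 0$ and the value is $\half$, so it is enough to show that the consequent belongs to $S_\alpha$. In the first case, $d \in a$ and $d \in b$ agree at every world before $\alpha$, for every $d$, so Extensionality applies. In the second, $v_\beta(\phi) \leq v_\beta(\psi)$ for all $\beta < \alpha$, and taking the minimum with $v_\beta(\chi)$ preserves this inequality.
\end{proof}

\noindent On the other hand, $\TL$ cannot be extended by any of the usual axioms which lead from it to stronger relevant logics or to classical logic. The first two cases below are familiar forms of Curry's paradox (see Meyer, Routley and Dunn (1979)), and the danger of permutation principles is studied in {\O}gaard (2016).

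\begin{proposition} $\NS$ is trivial in the extension of $\TL$ by any one of the following schemas:
\begin{align*}
&(\text{contraction}) && (\phi \rightarrow (\phi \rightarrow \psi)) \rightarrow (\phi \rightarrow \psi) \\
&(\text{pseudo modus ponens}) && \phi \wedge (\phi \rightarrow \psi) \rightarrow \psi \\
&(\text{specialized assertion}) && ((\phi \rightarrow \phi) \rightarrow \psi) \rightarrow \psi \\
&(\text{assertion}) && \phi \rightarrow ((\phi \rightarrow \psi) \rightarrow \psi) \\
&(\text{permutation}) && (\phi \rightarrow (\psi \rightarrow \chi)) \rightarrow (\psi \rightarrow (\phi \rightarrow \chi)) \\
&(\text{mingle}) && \phi \rightarrow (\phi \rightarrow \phi) \\
&(\text{weakening}) && \phi \rightarrow (\psi \rightarrow \phi).
\end{align*}
\end{proposition}
\begin{proof} Let $d = \{x : x \in x \rightarrow \bot\}$. Write $\gamma$ for $d \in d$ and $\theta$ for $\gamma \rightarrow \bot$. By Abs, $\gamma \leftrightarrow \theta$ is provable. So if $\gamma \Rightarrow \bot$ then $\gamma$ and $\bot$ are provable.

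Contraction turns $\gamma \Rightarrow \theta$ into $\gamma \Rightarrow \bot$. Pseudo modus ponens gives $\gamma \Rightarrow \gamma \wedge \theta \Rightarrow \bot$. For specialized assertion, note that $\theta \Rightarrow ((\gamma \rightarrow \gamma) \rightarrow \theta)$ by Prefixing, and $\theta \Rightarrow (\theta \rightarrow \bot)$ by Affixing with $\theta \Rightarrow \gamma$. So, by A8,
$$
\gamma \ \Rightarrow \ \theta \ \Rightarrow \ ((\gamma \rightarrow \gamma) \rightarrow \bot) \ \Rightarrow \ \bot.
$$
Given A1 and MP, permutation yields assertion and assertion yields specialized assertion. With mingle, the proof of Refutation goes through for every $\tau$, and $\tau = \neg \bot$ gives $\bot$. Finally, mingle is a special case of weakening.
\end{proof}

\section{Bibliography}

\noindent [1] Brady, R. (1971). The Consistency of the Axioms of Abstraction and Extensionality in a Three-Valued Logic. \textit{Notre Dame Journal of Formal Logic}, 12(4), 447--453.

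\noindent [2] Brady, R. (1983). The Simple Consistency of a Set Theory Based on the Logic CSQ. \textit{Notre Dame Journal of Formal Logic}, 24(4), 431--449.

\noindent [3] Brady, R. (1989). The Non-Triviality of Dialectical Set Theory. In Priest, G., Routley, R. \& Norman, J., editors, \textit{Paraconsistent Logic: Essays on the Inconsistent}. Philosophia Verlag.

\noindent [4] Brady, R. (2006). \textit{Universal Logic}. CSLI Publications.

\noindent [5] Field, H., Lederman, H. \& {\O}gaard, T. F. (2017). Prospects for a Naive Theory of Classes. \textit{Notre Dame Journal of Formal Logic}, 58(4), 461--506.

\noindent [6] Gilmore, P. C. (1974). The Consistency of Partial Set Theory without Extensionality. In Jech, T., editor, \textit{Axiomatic Set Theory, Part II}. American Mathematical Society.

\noindent [7] Incurvati, L. (2020). \textit{Conceptions of Set and the Foundations of Mathematics}. Cambridge University Press.

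\noindent [8] Kaplan, D. \& Montague, R. (1960). A Paradox Regained. \textit{Notre Dame Journal of Formal Logic}, 1(3), 79--90.

\noindent [9] Kripke, S. (1965). Semantical Analysis of Modal Logic II: Non-Normal Modal Propositional Calculi. In Addison, J. W., Henkin, L. \& Tarski, A., editors, \textit{The Theory of Models}. North-Holland.

\noindent [10] Kripke, S. (1975). Outline of a Theory of Truth. \textit{Journal of Philosophy}, 72(19), 690--716.

\noindent [11] Meyer, R. K., Routley, R. \& Dunn, J. M. (1979). Curry's Paradox. \textit{Analysis}, 39(3), 124--128.

\noindent [12] Middleton, B. (2020). Binary Kripke Semantics for a Strong Logic for Naive Truth. arXiv preprint.

\noindent [13] {\O}gaard, T. F. (2016). Paths to Triviality. \textit{Journal of Philosophical Logic}, 45(3), 237--276.

\noindent [14] Routley, R. (1977). Ultralogic as Universal? \textit{Relevance Logic Newsletter}, 2. Reprinted in \textit{Exploring Meinong's Jungle and Beyond}, Australian National University, 1980.

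\noindent [15] Routley, R. \& Meyer, R. K. (1976). Dialectical Logic, Classical Logic, and the Consistency of the World. \textit{Studies in Soviet Thought}, 16, 1--25.

\noindent [16] Weber, Z. (2010). Transfinite Numbers in Paraconsistent Set Theory. \textit{Review of Symbolic Logic}, 3(1), 71--92.

\noindent [17] Weber, Z. (2012). Transfinite Cardinals in Paraconsistent Set Theory. \textit{Review of Symbolic Logic}, 5(2), 269--293.

\noindent [18] Weber, Z. (2013). Notes on Inconsistent Set Theory. In Tanaka, K., Berto, F., Mares, E. \& Paoli, F., editors, \textit{Paraconsistency: Logic and Applications}. Springer.

\noindent [19] Weber, Z. (2021). \textit{Paradoxes and Inconsistent Mathematics}. Cambridge University Press.

\end{document}
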